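# Static Friction of Solitons and the Uniqueness of the Sine-Gordon Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the friction exerted on a soliton by its own thermal phonons in one-dimensional scalar field theories with any number of components. In lowest adiabatic order the static friction vanishes for every reflectionless soliton, including those of the $\phi^4$ and Sine-Gordon models. We obtain the real time Langevin equation one order further, where the static friction is a sum of squared three-phonon amplitudes, and we determine when it vanishes. For one field with an arbitrary smooth potential, this happens only for the Sine-Gordon soliton. For any number of fields, with a potential built from polynomials, sines and cosines, it happens only for a Sine-Gordon soliton that is decoupled from all other fields through cubic order. In particular, no polynomial Landau-Ginzburg theory has a stable frictionless soliton. The results hold at every nonzero temperature, with quantum or classical statistics.

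## 1 Introduction and Motivation

Solitons have been used to describe transport in quasi-one dimensional materials for fifty years [1]. Their mobility is limited by collisions with thermal phonons, which act in two ways. A collision can displace the soliton, as in the random walk of Wada and Schrieffer [2], or it can change the soliton's momentum. Only the second mechanism produces friction.

Castro Neto and Caldeira related the lowest order friction to the reflection of phonons [3]. Alamoudi, Boyanovsky and Takakura [4] derived the real time Langevin equation to this order for the $\phi^4$ and Sine-Gordon models. They found a kernel with memory, colored noise, and a vanishing coefficient of static friction in both models. The same behavior was later found for bright solitons in superfluids [5] and for ferromagnetic domain walls [6].

Beyond lowest order the two models differ. Ogata and Wada found a nonzero friction for the $\phi^4$ soliton [7], and Ivanov and Kolezhuk studied its appearance near integrable models [8]. Radiation exerts a nonlinear force on the $\phi^4$ soliton and none on the Sine-Gordon soliton [9]. More recently, the inelastic amplitudes were computed for one field in [10, 11], and their vanishing in the Sine-Gordon model was verified in [10].

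These works start from a model and compute its dissipation. In this article we treat the converse problem: which theories have a soliton without friction? Absence of reflection is a weak restriction, especially with several phonon branches. We show that one more order in the adiabatic expansion singles out the Sine-Gordon soliton. To our knowledge this has not been shown before.

The closest earlier results characterize potentials by their conservation laws [13], or by the absence of particle production in the vacuum at all multiplicities [12]. We borrow from Gabai et al. [12] the idea of using a high energy limit. Here only the cubic vertex is needed, because the soliton samples the potential along its whole path.

Section 2 defines the models, and section 3 introduces the collective coordinate. Section 4 derives the friction coefficients in the adiabatic expansion, which is a formal perturbation theory as in [4]. Section 5 proves an exact classification of the cases in which these coefficients vanish. Section 6 treats specific models, and section 7 states what remains open.

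## 2 The models

We set $\hbar=k_B=1$ and consider an $N$-component real field with

$$
{\cal L}=\frac1g\left[\tfrac12|\partial_t\Phi|^2-\tfrac12|\partial_x\Phi|^2-U(\Phi)\right]. \tag{1}
$$

The potential is smooth and non-negative, with two distinct nondegenerate zeros $\Phi_\pm$. We assume that the Hessians $G_\pm$ at these points have the same eigenvalues, which are the squared phonon gaps. We also assume that the two phases coexist, so that no net pressure acts on the soliton. Both conditions hold if a symmetry relates the minima.

A static soliton solves $\Phi_s''=\nabla U(\Phi_s)$ and tends exponentially to $\Phi_\pm$ as $x\to\pm\infty$. It obeys

$$
\tfrac12|\Phi_s'|^2=U(\Phi_s)>0,\qquad M=\frac{M_0}{g},\qquad M_0=\int dx\,|\Phi_s'|^2, \tag{2}
$$

where $M$ is its mass. The adiabatic expansion is the expansion in $g$ at fixed temperature $T$. Thermal velocities are of order $\sqrt g$.

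Small oscillations are governed by

$$
L=-\partial_x^2+V(x),\qquad V=\nabla\nabla U(\Phi_s). \tag{3}
$$

Throughout, the soliton is taken to be *stable*, meaning that $L\ge0$ and that $\Phi_s'$ is its only zero mode. The remaining modes $f_j$, of frequency $\omega_j>0$, are bound states and incoming scattering states. Together with the zero mode they form a complete set. The symbol $\sum_j$ denotes a sum over bound states plus $\int dk/2\pi$ for each branch.

We write $U'''(a,b,c)$ for the third derivative of $U$ at $\Phi_s(x)$, contracted with vectors $a,b,c$. We call $U$ *elementary* if it is a polynomial in the components of $\Phi$ and in finitely many functions $\cos(\nu\cdot\Phi)$ and $\sin(\nu\cdot\Phi)$, with real vectors $\nu$. This class contains both models of [4], all polynomial Landau-Ginzburg theories, and Sine-Gordon fields coupled through cosines.

## 3 Collective Coordinate Quantization

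### 3.1 The Hamiltonian

We write $\Phi=\Phi_s(x-X)+\sqrt g\,\psi(x-X)$, with

$$
\psi=\sum_j\frac{\hat a_jf_j+\hat a_j^\dagger\bar f_j}{\sqrt{2\omega_j}},
$$

and denote by $\pi$ the momentum conjugate to $\psi$. The standard transformation [14, 4] gives

$$
H=M+\frac{(P-F)^2}{2M(1+\sqrt g\,\ell)^2}+\sum_j\omega_j\hat a_j^\dagger\hat a_j+\sqrt g\,H_3+O(g). \tag{4}
$$

Here $P$ is the conserved total momentum, and

$$
F=-\int dx\,\pi\cdot\psi',\qquad \ell=\frac1{M_0}\int dx\,\Phi_s'\cdot\psi',\qquad H_3=\frac16\int dx\,U'''(\psi,\psi,\psi).
$$

The vertex $H_3$ was dropped in [4]. It will be the source of the friction.

### 3.2 The momentum of a transparent soliton

We call the soliton *transparent* if each scattering state keeps its signed wave number:

$$
f_j(x)=e^{ik_jx}\epsilon_j^\pm+O(e^{-\delta|x|}),\qquad x\to\pm\infty, \tag{5}
$$

with unit vectors $\epsilon_j^\pm$ and some $\delta>0$. For bound states we set $k_j=0$. We then define

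$$
P_{ph}=\sum_jk_j\hat a_j^\dagger\hat a_j,\qquad p=P-P_{ph},\qquad v=p/M,\qquad B=F-P_{ph}. \tag{6}
$$

The operator $B$ is obtained from $F$ by replacing $\partial_xf_j$ with $(\partial_x-ik_j)f_j$. By (5), it is localized on the soliton.

Since $p=O(g^{-1/2})$, the interaction in (4) is

$$
H_I=\sqrt g\,H_3-vB-\sqrt g\,\frac{p^2}{M}\,\ell+O(g), \tag{7}
$$

and the three displayed terms are all of order $\sqrt g$.

Moreover $M\dot X=p-B-2\sqrt g\,p\,\ell+O(\sqrt g)$. The two-phonon noise of [4] is the term $-\dot B$ in $M\ddot X$. It is a time derivative and has no weight at zero frequency. Static friction must therefore come from the relaxation of $p$.

## 4 The Soliton in the Phonon Bath

We write the mean force at small constant velocity as $-\eta v$, with

$$
\eta=\eta_0+g\,\eta_1+\cdots .
$$

As in [4], the static limit is taken order by order. The Bose distribution is denoted by $n(\omega)$.

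### 4.1 Lowest order

In the rest frame of the soliton, an incoming phonon in channel $r$ has occupation $n(\omega+vk_r)+O(v^2)$ and flux $d\omega/2\pi$. It leaves in channel $s$ with probability $|S_{sr}|^2$ and transfers the momentum $k_r-k_s$. By Lorentz invariance, $S$ does not depend on $v$.

Unitarity gives $\sum|S_{sr}|^2k_r(k_r-k_s)=\frac12\sum|S_{sr}|^2(k_r-k_s)^2$. The term of the force linear in $v$ then yields

$$
\eta_0=\frac1{4\pi T}\int d\omega\;n(1+n)\sum_{r,s}|S_{sr}|^2(k_r-k_s)^2 . \tag{8}
$$

This is the reflection mechanism of [3], written for several branches. It shows that $\eta_0=0$ if and only if the soliton is transparent.

### 4.2 The Langevin equation for a transparent soliton

For a transparent soliton, $p$ commutes with the free part of $H$. Hence

$$
\dot p=i[P_{ph},H_I]=O(\sqrt g). \tag{9}
$$

Mori's projection on $p$ [15] gives

$$
\dot p(t)+\int_0^tdt'\,\Sigma(t-t')\,v(t')=\xi(t). \tag{10}
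$$

To leading order, $\xi$ is the operator (9) evolved freely. Doppler shifts and recoil energies are of higher order. If ${\cal K}(\Omega)$ is the symmetrized power spectrum of $\xi$, the fluctuation dissipation relation reads

$$
\Sigma(t)=\int\frac{d\Omega}{2\pi}\,\frac{2}{\Omega}\tanh\Big(\frac{\Omega}{2T}\Big){\cal K}(\Omega)\cos\Omega t,
\qquad
\eta=\int_0^\infty dt\,\Sigma(t)=\frac{{\cal K}(0)}{2T}. \tag{11}
$$

We now evaluate ${\cal K}(0)$. Integrals of asymptotic plane waves are always defined with a factor $e^{-\varepsilon|x|}$, $\varepsilon\to0$. After Wick ordering with respect to the thermal state, the terms of (7) with one, two and three phonon operators are mutually uncorrelated.

**One phonon.** These terms oscillate at the frequencies $\omega_j>0$ and do not contribute.

**Two phonons.** The term $vB$ could contribute through $(k_1-k_2)\int\bar f_1\cdot f_2'\,dx$, with $\omega_1=\omega_2$ and $k_1\ne k_2$. The Wronskian $\bar f_1\cdot f_2'-\bar f_1'\cdot f_2$ is then independent of $x$. By (5) it oscillates or decays at infinity, so it is zero. Thus $\bar f_1\cdot f_2'=\frac12(\bar f_1\cdot f_2)'$, and the integral vanishes. This extends the cancellation found in [4] to every transparent soliton.

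**Three phonons.** The resonant part of the force is

$$
\xi=\frac{i\sqrt g}{2}\sum_{1,2,3}\frac{q\,{\cal A}_{123}}{\sqrt{8\omega_1\omega_2\omega_3}}\;\hat a_1^\dagger\hat a_2\hat a_3+{\rm h.c.},
$$

where

$$
q=k_1-k_2-k_3,\qquad {\cal A}_{123}=\int dx\,U'''(\bar f_1,f_2,f_3). \tag{12}
$$

The factor $q$ removes the singularities $\delta(q)$ and $1/q$ that come from the bulk. There are two Wick pairings, and on shell $n_1(1+n_2)(1+n_3)=(1+n_1)n_2n_3$. We obtain

$$
\eta_1=\frac{\pi}{8T}\sum_{1,2,3}\frac{|q\,{\cal A}_{123}|^2}{\omega_1\omega_2\omega_3}\,(1+n_1)\,n_2n_3\;\delta(\omega_1-\omega_2-\omega_3). \tag{13}
$$

The classical formulas follow by replacing $n$ and $1+n$ with $T/\omega$.

If $\eta_1>0$, the relaxation rate $g^2\eta_1/M_0$ is small compared with the phonon frequencies. In the usual weak coupling approximation, (10) is then Markovian at long times, with diffusion constant $T/g\eta_1$.

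## 5 Solitons without Friction

We call a soliton *frictionless* if $\eta_0=\eta_1=0$. All weights in (8) and (13) are positive. The property therefore does not depend on $T>0$ or on the statistics.

**Theorem.** *Let $\Phi_s$ be a stable soliton. Suppose that either*

*(i) $U$ is any smooth potential and the soliton lies on a straight line in field space, as it always does for $N=1$; or*

*(ii) $U$ is elementary and the soliton has any shape.*

*Then the soliton is frictionless if and only if it runs along a segment $\Phi_-+ye$, $0\le y\le2\pi/\beta$, with $|e|=1$, along which*

$$
U(\Phi_-+ye+\chi)=\frac{m^2}{\beta^2}(1-\cos\beta y)+U_\perp(\chi)+O(|\chi|^4),\qquad \chi\perp e. \tag{14}
$$

*Here $m,\beta>0$, and $U_\perp$ is a polynomial with only quadratic and cubic terms that does not depend on $y$.*

Sufficiency is checked in section 6.1. To prove necessity we assume $\eta_0=\eta_1=0$. Sections 5.1 and 5.2 use neither (i) nor (ii).

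### 5.1 The limit of two hard phonons

Consider a right-moving phonon of large frequency $\Lambda$, whose incoming polarization $a$ is a real unit eigenvector of $G_-$. Since there is no reflection, its wave function is a Jost solution on each half line. The Volterra equations for these solutions have kernels bounded by ${\rm const}\,|V-G_\pm|/\Lambda$. Iterating them and matching at $x=0$ gives

$$
f=e^{ikx}\big[\epsilon^\pm+O(e^{-\delta|x|}/\Lambda)\big]\quad(\pm x\ge0),\qquad \epsilon^-=a,\quad \epsilon^+=a+O(1/\Lambda). \tag{15}
$$

By transparency, $\epsilon^+$ is an eigenvector of $G_+$ with the same eigenvalue as $a$. Letting $\Lambda\to\infty$ shows that $G_+=G_-\equiv G$.

In (12), let $f_3=f$ be any mode, with frequency $\omega$ and wave number $k$. Let $f_1$ and $f_2$ be right-moving phonons of frequencies $\Lambda+\omega$ and $\Lambda$, with polarizations $a$ and $b$. As $\Lambda\to\infty$ we have $k_1-k_2\to\omega$, so that $q\to\omega-k>0$. Hence $\eta_1=0$ implies ${\cal A}_{123}=0$ for almost all large $\Lambda$.

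We may pass to the limit in (12). On each half line the integrand is a plane wave plus an exponentially decaying remainder. The plane wave integrates to a multiple of $1/q$, and the remainder converges by (15) and dominated convergence.

Define the vector $W(x)$ by $W\cdot c=U'''(a,b,c)$. The limit is

$$
\int dx\,e^{-i\omega x}\,W(x)\cdot f(x)=0. \tag{16}
$$

This holds for every bound state with $\omega>0$ and almost every scattering state.

Next let $f$ itself be a right-moving phonon of large frequency, with polarization $c$. Then $q=\omega-k\to0$. With $W_\pm=W(\pm\infty)$, the left side of (16) is

$$
\frac{W_+\cdot\epsilon^+-W_-\cdot c}{iq}+O(1).
$$

It follows that $W_+=W_-$. We set $h=G^{-1}W_\pm$.

The function $Vh$ satisfies (16) identically. Indeed $Vf=f''+\omega^2f$, so

$$
e^{-i\omega x}\,h\cdot Vf=\partial_x\big[e^{-i\omega x}\,h\cdot(f'+i\omega f)\big],
$$

and the bracket oscillates or decays at infinity. Therefore $w=W-Vh$ satisfies (16) and decays exponentially.

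### 5.2 A source moving at the limiting velocity

Condition (16) says that a source $w(x)\,\delta(t-x)$ emits no phonons. We show that very few sources have this property. Define

$$
u(t)=\int_{-\infty}^\infty ds\;\frac{\sin\sqrt L\,(t-s)}{\sqrt L}\,\big[w(s)\,\delta_s\big], \tag{17}
$$

where $\delta_s$ is the delta function at $x=s$. The $L^2$ norm of the integrand is at most ${\rm const}\,(1+|t-s|)\,|w(s)|$. Thus the integral converges, and $(\partial_t^2+L)u=0$.

The component of $u$ along a mode $f$ is a combination of the two integrals $\int ds\,e^{\pm i\omega s}\bar f\cdot w$. Both vanish by (16) and its complex conjugate, since $\bar f$ is a combination of modes of the same frequency. By completeness only the zero mode remains:

$$
u=(c_1+c_2t)\,\Phi_s'(x). \tag{18}
$$

We now use causality. The integrand of (17) is supported in $|x-s|\le|t-s|$. The part with $s<t$ is therefore supported in $x\le t$, and the part with $s>t$ in $x\ge t$. The first part is the retarded solution for our source, and it must equal $\theta(t-x)u$. Hence

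$$
w(x)\,\delta(t-x)=(\partial_t^2+L)\big[\theta(t-x)u\big]=2\,\delta(t-x)\,(\partial_t+\partial_x)u .
$$

Inserting (18), we find constants $\alpha,\gamma$ such that

$$
W=Vh+\alpha\,\Phi_s''+\gamma\,(x\Phi_s')'. \tag{19}
$$

Multiply (19) by $\Phi_s'$ and integrate over $x$. The left side gives $a\cdot(G_+-G_-)b=0$. Since $V\Phi_s'=\Phi_s'''$, the first two terms on the right also give zero. The last gives $\gamma M_0/2$, so $\gamma=0$.

The coefficients $h$ and $\alpha$ are uniquely determined, and extend to symmetric bilinear functions of $a$ and $b$. Along any frictionless soliton we thus have

$$
U'''(a,b,c)=h(a,b)\cdot Vc+\alpha(a,b)\;c\cdot\nabla U. \tag{20}
$$

Setting $c=\Phi_s'$ and integrating from $-\infty$ gives

$$
a\cdot Vb=a\cdot Gb+h(a,b)\cdot\nabla U+\alpha(a,b)\,U. \tag{21}
$$

Relations of this form are familiar from the study of integrable potentials [12, 13]. Here they follow from the vanishing of the friction alone.

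### 5.3 Straight solitons

Let $\Phi_s=\Phi_-+y(x)e$. By (2) we may take $y$ to increase from $0$ to some $y_0$. Put $U_0(y)=U(\Phi_-+ye)$. On the segment, $\nabla U=U_0'e$ and $Ve=U_0''e$. In particular $Ge=m^2e$ for some $m>0$.

**The potential along the segment.** Equation (21) with $a=b=e$ reads

$$
U_0''=m^2+h_0U_0'+\alpha_0U_0,
$$

with constants $h_0,\alpha_0$. Both $U_0$ and $U_0'$ vanish at the endpoints. Multiplying by $U_0'$ and integrating gives $h_0\int U_0'^2\,dy=0$, so $h_0=0$.

The solution with $U_0(0)=U_0'(0)=0$ returns to zero only if $\alpha_0=-\beta^2<0$. It is then $(m^2/\beta^2)(1-\cos\beta y)$. Since $U_0>0$ inside the segment, $y_0=2\pi/\beta$.

**The transverse Hessian.** For $a\perp e$, (21) gives

$$
0=\big(h(e,a)\cdot e\big)\,U_0'+\alpha(e,a)\,U_0 .
$$

The functions $U_0$ and $U_0'$ are linearly independent, so both coefficients vanish. The map $Ca=h(e,a)$ thus preserves $e^\perp$. By (20) at $\Phi_-$, it is self-adjoint for the positive scalar product $a\cdot Gb$. It is therefore diagonalizable with real eigenvalues.

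If $Ca=\mu a$, then (20) gives $d(Va)/dy=\mu\,Va$, and so $Va=e^{\mu y}Ga$. At $y=y_0$ we have $V=G$, which forces $\mu=0$. Hence $Va=Ga$ for all $a\perp e$.

**The transverse cubic couplings.** For $a,b\perp e$, (21) now reduces to $0=(h(a,b)\cdot e)U_0'+\alpha(a,b)U_0$. Thus $h(a,b)\perp e$ and $\alpha(a,b)=0$. Then (20) gives $U'''(a,b,c)=h(a,b)\cdot Gc$, which does not depend on $y$.

This proves (14) in case (i).

### 5.4 Curved solitons

The left side of (20) is symmetric in all three arguments. In appendix A we show that, for elementary $U$, this symmetry makes $U$ and $\nabla U$ finite sums of exponentials along the soliton. We then show that this is possible only if the soliton is straight. Case (ii) thereby reduces to case (i).

## 6 Specific Models

We set the mass parameter of [4] equal to one. The integrals needed here are collected in appendix B.

### 6.1 Sine-Gordon

For $U=1-\cos\Phi$, the modes are $f_k=e^{ikx}(\tanh x-ik)/\omega_k$ with $\omega_k^2=k^2+1$. The soliton is transparent and has no bound state besides the zero mode. As in [10], the amplitude is

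$$
{\cal A}_{123}=-\frac{\pi\,\lambda(\omega_1^2,\omega_2^2,\omega_3^2)}{4\,\omega_1\omega_2\omega_3\cosh(\pi q/2)}, \tag{22}
$$

where $\lambda(x,y,z)=x^2+y^2+z^2-2xy-2yz-2zx$. It vanishes when $\omega_1=\omega_2+\omega_3$.

For a potential of the form (14), the transverse modes are plane waves. The mixed cubic vertices vanish. The purely transverse vertices are constant, so their amplitudes are proportional to $\delta(q)$ and drop out of (13). Thus $\eta_0=\eta_1=0$, which is the sufficiency part of the theorem.

### 6.2 $\phi^4$ Theory

For $U=\frac12(1-\Phi^2)^2$ we have $\Phi_s=\tanh x$, $U'''=12\tanh x$ and $\omega_k^2=k^2+4$. The soliton is transparent and has a bound state of frequency $\omega_b=\sqrt3$.

Three processes are allowed, involving two, one or no bound quanta. Their squared amplitudes on shell are, respectively,

$$
\frac{432\pi^2}{\sinh^2(\sqrt2\pi)},\qquad
\frac{216\pi^2\,\omega_1\omega_2}{(\omega_1\omega_2-6)\cosh^2(\pi q/2)},\qquad
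\frac{144\pi^2}{\sinh^2(\pi q/2)}\prod_{j=1}^3\frac{\omega_j^2}{\omega_j^2-3}. \tag{23}
$$

These vertices are known from studies of scattering and radiation [16, 11, 10]. Inserting them in (13) gives

$$
\begin{aligned}
T\eta_1={}&\frac{36\sqrt2\,\pi^2}{\sinh^2(\sqrt2\pi)}\;n(\omega_b)^2\,\big[1+n(2\omega_b)\big]\\
&+\frac{9\sqrt3\,\pi}{2}\,n(\omega_b)\int dk_1dk_2\,\frac{q^2(1+n_1)\,n_2\;\delta(\omega_1-\omega_2-\omega_b)}{(\omega_1\omega_2-6)\cosh^2(\pi q/2)}\\
&+\frac94\int d^3k\;\frac{q^2(1+n_1)\,n_2n_3\;\delta(\omega_1-\omega_2-\omega_3)}{\sinh^2(\pi q/2)}\prod_{j=1}^3\frac{\omega_j}{\omega_j^2-3}.
\end{aligned} \tag{24}
$$

The first line is a closed form positive lower bound at every temperature, and it dominates (24) as $T\to0$. In the classical range $1\ll T\ll M$ the integrals remain convergent. There $\eta_1\propto T^2$, which is the behavior found by Ogata and Wada [7].

### 6.3 Several fields

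A polynomial cannot equal $1-\cos\beta y$ on an interval. By the theorem, *every stable soliton of every polynomial potential has $\eta_0>0$ or $\eta_1>0$.* This covers a commensurate charge density wave with a dynamical amplitude, whose soliton is curved and is generally not known in closed form.

Transparency alone does not give decoupling. Consider

$$
U=1-\cos\Phi_1+\tfrac12\Phi_2^2\,(\mu^2-1+\cos\Phi_1),\qquad \mu^2>2 .
$$

The Sine-Gordon soliton in $\Phi_1$ is stable. The second branch sees the reflectionless potential $\mu^2-2\,{\rm sech}^2x$, so $\eta_0=0$. The transverse Hessian is not constant, however, and the theorem gives $\eta_1>0$.

## 7 Conclusions and further questions

The vanishing of static friction found in [4] is shared, in lowest order, by all transparent solitons. The next order is given by (13). For one field, for straight solitons, and for elementary potentials with any number of fields, the friction vanishes at both orders only for a Sine-Gordon soliton decoupled through cubic order.

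Our classification leaves out curved solitons of non-elementary potentials, for which we have only the necessary conditions (20) and (21). Solitons with additional zero modes are also outside our assumptions.

The results concern the coefficients of the adiabatic expansion. We have not proved that the nonlinear dynamics converges to Brownian motion at long times. The expansion is also not uniform as $T\to0$. In the $\phi^4$ theory, elastic reflection at order $g^2$ [17] has a lower activation energy than (24), and should dominate at the lowest temperatures.

## Appendix A. Curved Solitons of Elementary Potentials

We assume (20) and (21) with $U$ elementary, so that $\Phi_s$ is real analytic. Let $E$ be the span of the vectors $\Phi_s'(x)$, and let $d=\dim E$. We prove that $d=1$.

### A.1 An algebra of couplings

Define

$$
\langle a,b\rangle=a\cdot Gb,\qquad a\circ b=h(a,b),\qquad \langle Aa,b\rangle=\alpha(a,b),\qquad z(x)=G^{-1}\Phi_s''.
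$$

By (20) at $\Phi_-$, the form $\langle a\circ b,c\rangle$ is totally symmetric. Equations (21) and (20) become

$$
G^{-1}Va=a+z\circ a+U\,Aa, \tag{25}
$$

$$
U'''(a,b,c)-\langle a\circ b,c\rangle=U\,\langle a\circ b,Ac\rangle+Q_z(a,b,c), \tag{26}
$$

where

$$
Q_z(a,b,c)=\langle a\circ b,c\circ z\rangle+\langle Aa,b\rangle\langle c,z\rangle .
$$

Integrate (26) over $x$, using $\int z\,dx=0$ and $\int U\,dx>0$. This shows that $\langle a\circ b,Ac\rangle$ is totally symmetric, and hence that $A(a\circ b)=a\circ Ab$. By subtraction, $Q_z$ is totally symmetric for every $z$ in the span $Z$ of the vectors $z(x)$.

The identity $Q_z(z,b,c)=Q_z(z,c,b)$ says that $Az$ is parallel to $z$. Thus $A$ acts on $Z$ as a constant, which we call $-\kappa$. The subspace ${\cal V}=\ker(A+\kappa)$ contains $Z$ and is preserved by every map $a\circ$.

Apply (25) to $\Phi_s'$, for which the left side is $z'$. It follows that $(1+UA)\Phi_s'\in{\cal V}$. For large $|x|$ the potential is small, so $\Phi_s'\in{\cal V}$ there. By analyticity, $E\subset{\cal V}$.

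Now adjoin a unit ${\bf 1}$ to ${\cal V}$, and define the commutative product

$$
a*b=a\circ b-\kappa\langle a,b\rangle{\bf 1}\qquad(a,b\in{\cal V}).
$$

Let $D_a$ denote multiplication by $a$. For $z\in Z$ we have $(a*b)*z=a*(b*z)$. Indeed, the components along ${\bf 1}$ agree, and the remaining components paired with $c$ give $Q_z(a,b,c)$ and $Q_z(a,c,b)$. Consequently

$$
D_aD_Y=D_YD_a=D_{a*Y}\qquad\text{for all }a\text{ and all }Y\in\mathbb R{\bf 1}\oplus Z. \tag{27}
$$

### A.2 Exponentials

Let $\Pi$ be the projection on ${\cal V}$ that is orthogonal for $\langle\,,\rangle$. For every $\Phi$ define

$$
Y(\Phi)=(1-\kappa U)\,{\bf 1}+\Pi\,G^{-1}\nabla U .
$$

On the soliton, $Y\in\mathbb R{\bf 1}\oplus Z$, and (25) gives

$$
\partial_eY=e*Y\qquad(e\in E). \tag{28}
$$

By (27), $dD_Y/dx=D_{\Phi_s'}D_Y$, with $D_Y\to1$ as $x\to-\infty$. Thus $D_Y$ is invertible, and $D_{\Phi_s'}=(dD_Y/dx)D_Y^{-1}$ commutes with every $D_a$. The operators $D_e$, $e\in E$, therefore commute with each other, and

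$$
D_Y=\exp D_y,\qquad y=\Phi_s-\Phi_-\in E .
$$

Let $\Delta=\Phi_+-\Phi_-$. The limit $x\to\infty$ gives $\exp D_\Delta=1$, while $D_\Delta{\bf 1}=\Delta\ne0$. So $D_\Delta$ is diagonalizable, with imaginary eigenvalues that are not all zero. This excludes $\kappa=0$, for which $D_\Delta$ is block triangular with real spectrum.

All the $D_a$ are self-adjoint for the form

$$
(s{\bf 1}+a,\;s'{\bf 1}+b)=\langle a,b\rangle-ss'/\kappa,
$$

which has at most one negative direction. The eigenvectors of $D_\Delta$ with eigenvalues in the upper half plane span a subspace on which the Hermitian extension of this form vanishes. That subspace is therefore one dimensional. Together with its conjugate it spans an indefinite plane, whose orthogonal complement $\ker D_\Delta$ is positive definite.

The commuting operators $D_e$ preserve these two eigenlines and the kernel. They can thus be diagonalized simultaneously. Their joint eigenvalues are linear forms on $E$, all real except for one conjugate pair.

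Decompose ${\bf 1}=\sum_r\varepsilon_r$ into nonzero joint eigenvectors with distinct eigenvalues $\rho_r$. Along the soliton,

$$
Y=\sum_re^{\rho_r(y)}\varepsilon_r .
$$

Since $e=D_e{\bf 1}=\sum_r\rho_r(e)\varepsilon_r$, the real and imaginary parts of the $\rho_r$ span the dual of $E$. The imaginary parts span at most one dimension, so

$$
\dim\,{\rm span}\{{\rm Re}\,\rho_r\}\ \ge\ d-1. \tag{29}
$$

Choose linear functionals dual to the $\varepsilon_r$, and apply them to $Y(\Phi_-+y)$. This defines complex valued elementary functions $T_r(y)$ on all of $E$. Along the soliton they obey, by (28),

$$
T_r=e^{\rho_r(y)},\qquad \partial_eT_r=\rho_r(e)\,T_r\quad(e\in E). \tag{30}
$$

### A.3 Algebraic independence

We use the following theorem of Ax [18].

*If $n\ge1$ analytic functions $u_1,\dots,u_n$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then the field $\mathbb C(u_1,\dots,u_n,e^{u_1},\dots,e^{u_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.*

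Suppose $d\ge2$. Restrict to $E$ the frequencies that occur in $U$, and let $\nu_1,\dots,\nu_l$ be a basis over $\mathbb Z$ of the group they generate. The $T_r$ and their derivatives are Laurent polynomials in the $d+l$ functions

$$
y_1,\dots,y_d,\quad e^{i\nu_1(y)},\dots,e^{i\nu_l(y)}, \tag{31}
$$

where the $y_j$ are coordinates on $E$. Let $K$ be the field generated by these functions along the soliton.

By (29), we can choose $d-1$ linearly independent forms $\sigma_j$ among the $2\,{\rm Re}\,\rho_r$. By (30), each $e^{\sigma_j(y(x))}$ is a product of two of the $T_r$, and so lies in $K$.

The $l+d-1$ functions $i\nu_j(y(x))$ and $\sigma_j(y(x))$ are linearly independent over $\mathbb Q$ modulo constants. To see this, separate real and imaginary parts, and note that $y(x)$ spans $E$ and tends to zero as $x\to-\infty$.

Ax's theorem now shows that $K$ has transcendence degree at least $d+l$. The functions (31) are therefore algebraically independent along the soliton. The second relation in (30) is a polynomial relation among them, so it holds identically on $E$.

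Hence $T_r=e^{\rho_r(y)}$ on all of $E$. An elementary function grows at most polynomially, so every ${\rm Re}\,\rho_r$ vanishes. This contradicts (29), and proves that $d=1$.

## Appendix B. The Vertex Integrals

Write $t=\tanh x$ and $s={\rm sech}\,x$. For $Q\ne0$, let $I_n=\int dx\,t^ne^{iQx}$ and $J_n=\int dx\,s\,t^ne^{iQx}$. Integration by parts gives

$$
I_{n+1}=I_{n-1}+\frac{iQ}{n}I_n,\qquad I_0=0,\qquad I_1=\frac{i\pi}{\sinh(\pi Q/2)},
$$

$$
J_{n+1}=\frac{nJ_{n-1}+iQJ_n}{n+1},\qquad J_0=\frac{\pi}{\cosh(\pi Q/2)} .
$$

In what follows $Q$ is the sum of the wave numbers. Since $\bar f_k=f_{-k}$, the amplitudes (12) are obtained by reversing $k_1$, so that $Q=-q$.

In the Sine-Gordon model $U'''=2st$, and

$$
\int dx\,2st\prod_{j=1}^3(t-ik_j)\,e^{iQx}=-\frac{J_0}{4}\,\lambda(k_1^2+1,k_2^2+1,k_3^2+1).
$$

This gives (22).

In the $\phi^4$ theory the normalized modes are

$$
f_b=\sqrt{3/2}\;ts,\qquad f_k=\frac{e^{ikx}R_k}{\omega_k\sqrt{k^2+1}},\qquad R_k=3t^2-3ikt-1-k^2 .
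$$

The recursions give

$$
\int dx\,t^3s^2R_k\,e^{ikx}=\frac{I_1}{48}\,k^2(k^2+4)(k^2-2),
$$

$$
\int dx\,t^2s\,R_{k_1}R_{k_2}e^{iQx}=\frac{J_0}{16}\Big[\big(17-(k_1^2-k_2^2)^2\big)(1+k_1^2+k_2^2)+8k_1^2k_2^2\Big],
$$

$$
\int dx\,t\,R_{k_1}R_{k_2}R_{k_3}e^{iQx}=-I_1\Big[\omega_1^2\omega_2^2\omega_3^2+\tfrac3{16}\big(\omega_1^2+\omega_2^2+\omega_3^2-4\big)\lambda(\omega_1^2,\omega_2^2,\omega_3^2)\Big].
$$

On shell, $k^2=8$ in the first integral and $\lambda=0$ in the third. In the second, $\omega_1-\omega_2=\sqrt3$ reduces the bracket to $-16\,\omega_1^2\omega_2^2$ and gives $(k_1^2+1)(k_2^2+1)=\omega_1\omega_2(\omega_1\omega_2-6)$. This yields (23).
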